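\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,mathtools,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{Homometric subsets of $\Z_n$ with arbitrary cardinality:\\ asymptotic classification and enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h_k(n)$ be the number of nontrivial homometry classes of $k$-element subsets of $\Z_n$, modulo shifts and reflections. This number was found by Rosenblatt--Berman for $k=4$ and by Erickson--Jones for $k=5$. We determine its order of growth for every $k\ge6$ and all $n$. The exponent depends only on $k$ and on the least prime factor of $n$. Whenever it exceeds $k/3$, and in particular for all even $n$, we show that almost every class is a pair arising from one of two constructions, and we find the leading coefficient. For example, $h_6(n)=n^3/64+O(n^2)$ for even $n$, while $h_6(n)$ has order $n^2$ for odd $n$. The proofs do not use a computer.
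\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Phase retrieval and homometric bracelets}

A diffraction experiment on a periodic arrangement $A\subseteq\Z_n$ of identical atoms measures the absolute value of the Fourier transform of $A$. This is the same information as the multiset of differences of $A$. Two sets with the same multiset of differences are \emph{homometric}. A set is always homometric with its shifts and reflections, which together form a \emph{binary bracelet} of length $n$ and weight $k=|A|$. A homometry class is \emph{nontrivial} if it contains at least two bracelets; these are the cases in which the experiment cannot identify the arrangement.

\begin{prob}\label{prob:main}
For fixed $k$, describe the nontrivial homometry classes of bracelets with length $n$ and weight $k$, and find their number $h_k(n)$.
\end{prob}

There are no such classes for $k\le3$. The case $k=4$ is due to Rosenblatt--Berman \cite[Thm.~3.9]{Ro}. Erickson--Jones \cite{EJ} settled $k=5$ by a computer search through about $18$ million ``difference tables.'' They found seven types of classes, and showed that $h_5(n)\sim n^2/16$ for even $n$ and $h_5(n)=O(n)$ for odd $n$. Methawisal \cite{Me} then described the action of $\Z_n^\times$ on these types. The case $k\ge6$ is posed as an open problem in \cite{EJ}, and we know of no such $k$ for which the growth of $h_k(n)$ has been determined.

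In this paper we solve Problem~\ref{prob:main} asymptotically for all $k\ge6$. The answer involves two constructions, which make sense in any abelian group.

\begin{dfn}[Reflection and product pairs]\label{def:pairs}
Let $H$ be a subgroup of prime order $q$, and let $C$ be a union of $c\ge1$ cosets of $H$. Let $D$ be disjoint from $C$ and consist of $s\ge1$ pairs of points and $\eps\in\{0,1\}$ further point. Suppose that the sums of the pairs, and the double of the further point if there is one, all lie in one coset $w+H$ and are not all equal. Then
\[
A=C\cup D,\qquad B=C\cup(w-D)
\]
is a \emph{reflection pair of type $(q,c,s,\eps)$}. Its weight is $qc+2s+\eps$, and its \emph{rank} is $c+s$.

If $|X|=a\ge3$ and $|Y|=b\ge3$, and the sets
\[
A=X+Y,\qquad B=X-Y
\]
both have $ab$ elements, then they form a \emph{product pair of type $(a,b)$}. Its \emph{rank} is $a+b-2$.
\end{dfn}

Product pairs are clearly homometric. Reflection pairs are homometric because $D$ and $w-D$ have the same differences and the same image modulo $H$. For $k\ge6$ and a prime $p$, put
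\[
\delta(k,p)=\max\Big\{\Big\lfloor\frac{k-p}{2}\Big\rfloor+1,\ \lambda(k)\Big\},
\qquad
\lambda(k)=\begin{cases}\lfloor k/3\rfloor+1,& k\in\{9,12,15,18,\dots\}\cup\{16,20\},\\ \lfloor k/3\rfloor,&\text{otherwise}.\end{cases}
\]
All implied constants in this paper depend only on $k$.

\begin{thm*}[Growth theorem; see also Theorem~\ref{thm:growth}]
Let $k\ge6$, let $p$ be the least prime factor of $n$, and let $\delta=\delta(k,p)$. Then $h_k(n)=\Theta(n^{\delta})$ as $n\to\infty$.
\end{thm*}

\begin{thm*}[Classification and enumeration theorem; see also Theorem~\ref{thm:count}]
Suppose also that $\delta>k/3$. Then all but $O(n^{\delta-1})$ of the nontrivial homometry classes consist of exactly two bracelets, which form a reflection pair or a product pair of rank $\delta$. Moreover $h_k(n)=\gamma n^\delta+O(n^{\delta-1})$, where
\begin{equation}\label{gamma}
\gamma=\sum_{(q,c,s,\eps)}\frac{q^{s+\eps}-q}{2^{s+2}\,q^{c+1}\,c!\,s!}+\sum_{(a,b)}\frac1{8\,a!\,b!}.
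\end{equation}
The sums run over the types of weight $k$ and rank $\delta$, with $q\mid n$ in the first sum and $(a,b)$ ordered in the second.
\end{thm*}

The hypothesis $\delta>k/3$ holds for all even $n$, where $\delta=\lfloor k/2\rfloor$. It also holds if $3\mid n$ and $k\ge7$, and it holds for all $n$ if $\lambda(k)>k/3$. The first cases are as follows, where $[3\mid n]$ is $1$ if $3\mid n$ and $0$ otherwise.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
k&p=2&p=3&p\ge5\\\hline
6&\frac1{64}n^3&\Theta(n^2)&\Theta(n^2)\\
7&\big(\frac1{16}+\frac{[3\mid n]}{48}\big)n^3&\frac1{48}n^3&\Theta(n^2)\\
8&\frac3{256}n^4&\frac1{12}n^3&\Theta(n^2)\\
9&\big(\frac{83}{2304}+\frac{[3\mid n]}{72}\big)n^4&\frac5{288}n^4&\frac1{288}n^4\\\hline
\end{array}
\]
Type $\mathsf A$ of \cite{EJ} consists of reflection pairs of type $(2,1,1,1)$, and the corresponding term of \eqref{gamma} is their constant $1/16$. We also show that $h_k(n)$ is a quasi-polynomial in $n$, so that it has a rational generating function for every $k$. Unlike \cite{EJ}, we do not list the classes that contribute only to lower-order terms. When $\delta\le k/3$, we obtain the exponent but not the leading coefficient.

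\subsection*{Overview of the paper}

In Section~\ref{sec:families} we pass to the circle group, as in \cite{EJ}. There the homometric pairs fall into finitely many families, and the problem is to find those of largest dimension. In Section~\ref{sec:sparse} we bound the number of terms of a reducible Laurent polynomial in terms of the dimension of its Newton polytope. In Section~\ref{sec:class} we use these bounds to classify the families of large dimension (Theorem~\ref{thm:class}). Section~\ref{sec:main} returns to $\Z_n$, and Section~\ref{sec:open} lists open problems. Two borderline cases with $k=8$ are treated in Appendix~\ref{app}.

\subsection*{Crystallography background}

Homometric subsets of $\Z_n$ go back to Patterson \cite{Pa}; see \cite{BE} for their role in phase retrieval. The product construction is classical \cite{HB}, and is studied for lattice-convex sets in \cite{AL}. We rely on the theorem of Rosenblatt--Seymour \cite{RS} that homometry in a lattice comes from factorization. They also observed that the factors may have negative coefficients, which we use for a lower bound. The use of Newton polytopes to restrict factorizations is due to Ostrowski (see \cite{GL}), and comparing sums of squares of coefficients is a device of Ljunggren \cite{Lj}. Proposition~\ref{prop:sparse} is an analogue, for terms of polynomials, of known bounds on the number of vertices of a decomposable polytope; see \cite{WY} and its references.

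\subsection*{The Z-relation in music theory}

In music theory, distinct homometric bracelets are called Z-related chords. Constructions that invert part of a chord and keep a transpositionally symmetric part appear in the work of Soderberg \cite{So} and Goyette \cite{Go}. Thus we claim no novelty for the ideas in Definition~\ref{def:pairs}. Our contribution is the converse, that in the stated range they account for almost all Z-related chords.

\section{Homometry and families for the circle group}\label{sec:families}

Subsets $A,B$ of an abelian group are \emph{congruent} if $B=w+A$ or $B=w-A$ for some $w$. The letter $\Lambda$ denotes a lattice, that is, a free abelian group of finite rank. The \emph{dimension} of a subset of $\Lambda\times\Z_N$ is the affine dimension of its projection to $\Lambda$. We identify $\Z_n$ with the $n$-torsion subgroup of $\T=\R/\Z$.

\begin{dfn}[Family; generic pair]
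For a permutation $\varphi$ of the ordered pairs $(i,j)$ of distinct elements of $\{1,\dots,k\}$, let $K_\varphi\subseteq\T^k\times\T^k$ be the closed subgroup defined by
\[
a_1=b_1=0,\qquad a_i-a_j=b_{i'}-b_{j'}\quad\text{whenever }\varphi(i,j)=(i',j').
\]
A \emph{family} is a connected component of some $K_\varphi$. Its \emph{order} $N$ is its order in $K_\varphi/K_\varphi^0$, where $K_\varphi^0$ is the identity component. Since $K_\varphi^0$ is divisible, the family contains a point $\tau$ of order $N$. Let $\Lambda$ be the character group of $K_\varphi^0$. Each coordinate gives an element of $\Lambda\times\Z_N$, consisting of its restriction to $K_\varphi^0$ and its value at $\tau$. The two $k$-tuples obtained in this way form the \emph{generic pair} of the family. The family is \emph{proper} if these tuples are noncongruent $k$-element sets.
\end{dfn}

For each $k$ there are finitely many families. The generic pair is homometric. Its dimension $d$ is that of the family, because the $a_i$ determine the $b_i$. A family has $n$-torsion points only if $N\mid n$. It then has $n^d$ of them, and they are the images of the generic pair under the homomorphisms $\Lambda\times\Z_N\to\Z_n$ that extend the inclusion of $\Z_N$.

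We shall use the following \emph{specialization principle}. An integer linear relation that holds among given elements of $\Z^d\times\Z_N$ holds among their images under all of these $n^d$ homomorphisms. A fixed relation that fails holds for only $O(n^{d-1})$ of them.

\begin{lemma}\label{lem:families}
\begin{enumerate}
\item[(a)] Every pair of noncongruent homometric $k$-subsets of $\Z_n$ lies, after translating and labeling, in a proper family whose order divides $n$.
\item[(b)] Suppose that $\Lambda\times\Z_N$ contains noncongruent homometric $k$-sets of dimension $d$. Then $h_k(n)=\Omega(n^d)$ for large multiples $n$ of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Coincidence of two points and congruence of two sets are each expressed by finitely many alternative systems of linear relations. So (a) follows from the specialization principle. For (b), we may assume that both sets contain $0$ and that $\Lambda$ has rank $d$. All but $O(n^{d-1})$ of the $n^d$ homomorphisms give noncongruent $k$-sets. The elements of a set containing $0$ occur among its differences, so each homometry class contains $O(1)$ such sets. Hence each class arises $O(1)$ times.
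\end{proof}

\begin{prop}\label{prop:quasi}
For each $k$, the function $h_k(n)$ is a quasi-polynomial in $n\ge1$. In particular, $\sum_n h_k(n)x^n$ is a rational function.
\end{prop}

\begin{proof}
For a tuple $a=(0,a_2,\dots,a_k)$ of distinct points of $\T$, let $\nu(a)$ be the number of such tuples homometric with $a$. Put $\omega(a)=1/\nu(a)$ if one of them is not congruent to $a$, and put $\omega(a)=0$ for all other $a\in\{0\}\times\T^{k-1}$. The entries of a tuple homometric with $a$ have the form $a_i-a_j$. Hence $h_k(n)$ is the sum of $\omega$ over the $n$-torsion points, and $\omega(a)$ depends only on which relations from a fixed finite list hold at $a$. So $\omega$ is a linear combination of indicator functions of closed subgroups. A subgroup isomorphic to $\T^d\times\prod_i\Z_{m_i}$ has $n^d\prod_i\gcd(n,m_i)$ points of order dividing $n$.
\end{proof}

\section{Factorization of sparse Laurent polynomials}\label{sec:sparse}

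\subsection*{Notation}

Let $\C[\Lambda]$ be the ring of Laurent polynomials $f=\sum_y f[y]x^y$, and put $f^*=\sum_y\overline{f[y]}x^{-y}$. This ring is a unique factorization domain whose units are the nonzero multiples of monomials. We write $f\doteq g$ if $f/g$ is a unit. We write $\#f$ for the number of terms of $f$, and $\dim f$ for the dimension of its Newton polytope. The \emph{weight} of $f$ is the least $m$ such that $f$ is a sum of $m$ terms $\zeta x^y$ with $\zeta$ a root of unity. For nonnegative integer coefficients, it is the sum of the coefficients.

Polynomials $f,f'$ are \emph{homometric} if $ff^*=f'f'^*$. Their supports then have parallel affine hulls. They are \emph{equivalent} if $f'\doteq f$ or $f'\doteq f^*$.

Whenever $f=gh$, we write $P,Q,R$ for the Newton polytopes of $f,g,h$, so that $P=Q+R$. We put $d=\dim f$, and we may assume that $\Lambda$ has rank $d$. For a linear functional $u$, let $P_u$ be the face of $P$ on which $u$ is least, and let $f_u$ be the part of $f$ on that face. Then $P_u=Q_u+R_u$ and $f_u=g_uh_u$. The face is \emph{mixed} if neither $g_u$ nor $h_u$ is a unit.

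The \emph{$g$-slices} of $f$ are its nonzero parts on the cosets of the linear space parallel to $Q$. There are at least $d-\dim g+1$ of them, and $g$ divides each one. In particular, if $u$ is constant on $Q$, then $g$ divides $f_{-u}$. In that case we call $g$ \emph{$u$-flat}.

The first assertion of the next lemma is the theorem of Rosenblatt--Seymour \cite{RS}.

\begin{lemma}\label{lem:RS}
If $f,f'$ are homometric and inequivalent, then $f=gh$ and $f'\doteq gh^*$ for some nonunits $g,h$. If $f$ has weight less than $3d$, we may choose them so that each has an irreducible factor of dimension at least $2$, and $h$ has no irreducible factor of dimension $1$.
\end{lemma}

\begin{proof}
Let $g=\gcd(f,f')$, $f=gh$ and $f'=gh'$. From $hh^*=h'h'^*$ and coprimality we get $h'\doteq h^*$. Thus $h$ is coprime to $h^*$, so every irreducible factor $\pi$ of $h$ has $\pi^*\not\doteq\pi$. Inequivalence shows that $h$ is not a unit and that $g$ also has such a factor.

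Such a factor of dimension $1$ has the form $x^v-\alpha$ with $|\alpha|\ne1$, up to a unit. It divides no nonzero polynomial of weight at most $2$. Since $f$ has at least $d$ slices with respect to it, $f$ would have weight at least $3d$.
\end{proof}

\subsection*{Lower bounds for the number of terms}

\begin{lemma}\label{lem:capelli}
\begin{enumerate}
\item[(a)] Let $f=T+z^LY$, where $L\ge1$ and $T,Y$ are nonzero coprime polynomials not involving the variable $z$. If $f$ is reducible, then $T$ and $Y$ are $\ell$-th powers up to units, for some $\ell\ge2$.
\item[(b)] If $f$ is reducible, $d\ge2$, and all but one of the terms of $f$ lie on a facet of $P$, then $\#f\ge\binom{d+1}2+1$.
\item[(c)] If $\supp f$ is the vertex set of a parallelogram, then $f$ is irreducible or a product of two binomials.
\end{enumerate}
\end{lemma}

\begin{proof}
By Capelli's theorem \cite[Ch.~VI, Thm.~9.1]{La}, over a field containing $\C$ the polynomial $z^L-\alpha$ is reducible only if $\alpha$ is an $\ell$-th power for a prime $\ell\mid L$. With Gauss's lemma this gives (a).

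In (b), part (a) shows that the facet carries a proper power. Binomials are squarefree, so each edge of the facet carries a term besides its endpoints. The facet has at least $d$ vertices and $\binom d2$ edges, and $d+\binom d2=\binom{d+1}2$.

In (c), apply (a) to two opposite sides. The binomials on these sides are squarefree, and they are either coprime or equal up to a unit.
\end{proof}

\begin{lemma}\label{lem:facet}
\begin{enumerate}
\item[(a)] Let $K_1,\dots,K_{d-1}$ be polytopes in $\R^d$ containing segments with linearly independent directions, one in each $K_i$. Then the faces $(K_1)_u,\dots,(K_{d-1})_u$ have the same property for some $u\neq0$.
\item[(b)] Let $f=gh$, $a\le\dim g$, $b\le\dim h$ and $a+b\le d-1$. Then $P$ has a facet $P_u$ with $\dim g_u\ge a$ and $\dim h_u\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts from \cite[\S5.1]{Sc}. A mixed volume is positive exactly when the bodies contain segments with independent directions. Also, $V(K_0,K_1,\dots,K_{d-1})$ is a linear combination of the $(d-1)$-dimensional mixed volumes of the faces $(K_1)_u,\dots,(K_{d-1})_u$. Taking $K_0$ to be a cube gives (a). For (b), apply (a) to $a$ copies of $Q$, $b$ copies of $R$, and $d-1-a-b$ copies of $P$.
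\end{proof}

\begin{prop}\label{prop:sparse}
Let $f=gh$ have dimension $d$.
\begin{enumerate}
\item[(a)] If $g$ and $h$ are nonunits, then $\#f\ge2d$.
\item[(b)] If $\dim g\ge2$ and $\dim h\ge2$, then $\#f\ge3d-3$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This is clear for $d=1$, and follows from Lemma~\ref{lem:capelli}(b) for $d=2$. For $d\ge3$, Lemma~\ref{lem:facet}(b) gives a mixed facet, which carries at least $2d-2$ terms by induction. If two or more terms lie off it, we are done. Otherwise Lemma~\ref{lem:capelli}(b) applies.

(b) For $d\le3$ this follows from (a). For $d\ge4$ there is a facet $P_u$ with at least $3d-6$ terms. Indeed, for $d=4$ we take a mixed facet and use (a). For $d\ge5$ we take a facet with $\dim g_u,\dim h_u\ge2$ and use induction. We are done if three or more terms lie off $P_u$, and Lemma~\ref{lem:capelli}(b) suffices if only one does.

Suppose that exactly two terms lie off $P_u$, at points $y_1,y_2$ with $u(y_1)\le u(y_2)$. Neither $g$ nor $h$ is $u$-flat, since $\dim f_{-u}\le1$. We claim that some facet $P_w$ of $P$ contains a facet of $P_u$, together with exactly one of $y_1,y_2$, and that this point lies in $P_{-u}$.

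If $u(y_1)=u(y_2)$, choose a facet of $P_u$ that is not parallel to $y_1-y_2$, and let $P_w$ be the other facet of $P$ through it. If $u(y_1)<u(y_2)$, project $y_1$ from $y_2$ to a point $y$ in the hyperplane of $P_u$. Choose a facet of the convex hull of $P_u\cup\{y\}$ that avoids $y$, and join it to $y_2$. This proves the claim.

Since $P_w$ meets both $P_u$ and $P_{-u}$, the face $Q_w$ meets both $Q_u$ and $Q_{-u}$. Hence $Q_w$ is not a point, and likewise $R_w$ is not a point. Lemma~\ref{lem:capelli}(b) now gives $\#f_w\ge\binom d2+1$. One of $y_1,y_2$ and some vertex of $P_u$ lie outside $P_w$. Thus $\#f\ge\binom d2+3\ge3d-3$.
\end{proof}

In particular, a polynomial whose support is affinely independent and has at least three points is irreducible.

\section{Classification of generic pairs of large dimension}\label{sec:class}

A character of $\Z_N$ turns homometric subsets of $\Lambda\times\Z_N$ into homometric polynomials. We prove one proposition for the trivial character and one for the others, and then combine them.

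\subsection*{Polynomials with positive coefficients}

\begin{lemma}\label{lem:levels}
Let $F,F'\in\Z[z]$ be homometric, with nonnegative coefficients and nonzero constant terms. Suppose that $t=F(0)\ge4$ and that $e=F(1)-t$ satisfies $1\le e\le\min\{t,5\}$. Then $t$ is the constant term or the leading coefficient of $F'$. In the first case $F'$ has no root in the open unit disc.
\end{lemma}

\begin{proof}
Since $e\le t$, the polynomial $F$ has no root in the open unit disc. So the common Mahler measure of $F$ and $F'$ is $t$. Hence the constant term $t'$ and the leading coefficient $b'$ of $F'$ are at most $t$, and $t'=t$ only if $F'$ has no root in the open unit disc.

Suppose that $t',b'<t$, and let $b$ be the leading coefficient of $F$. Then $t'b'=tb$, so $t',b'>b$. Put
\[
r=t'+b',\qquad j=t+b-r=(t'-b)(b'-b)/b\ge1,\qquad m=e-b.
\]
The inner coefficients of $F$ and $F'$ have sums $m$ and $m+j$. Let $\sigma$ and $\sigma'$ be the sums of their squares. The constant terms of $FF^*$ and $F'F'^*$ give $(t+b)^2+\sigma=r^2+\sigma'$, that is, $\sigma'=\sigma+j(2r+j)$. Since $\sigma\ge m$ and $\sigma'\le(m+j)^2$, we obtain
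\[
2j(r-m)\le m(m-1).
\]
If $b\ge2$, then $m\le3$ and $r\ge7$ (note that $t'=b'=3$ is impossible), and the inequality fails. If $b=1$, then $m\le\min\{4,t-1\}$. Up to the order of $t'$ and $b'$, the only solutions are
\[
(t',b',m)=(2,2,3),\quad(3,2,4),\quad(4,2,4).
\]
In these cases $m+j=4,6,7$ and $\sigma'-\sigma=9,24,45$, respectively. Each time $\sigma'>(m+j-1)^2+1$, so $F'$ has a single inner term. Hence $\sigma=7,12,4$, respectively. No partition of $3$ has sum of squares $7$, and no partition of $4$ has sum of squares $12$. In the last case $\#F=6$ and $\#F'=3$, so $\#(FF^*)\ge11>7\ge\#(F'F'^*)$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:positive}
Let $f,f'$ be homometric and inequivalent, with nonnegative integer coefficients, dimension $d\ge3$, and weight $k\le3d-1$. Then $f=f_1f_2$ and $f'$ is equivalent to $f_1f_2^*$, where $f_i=\sum_{y\in X_i}x^y$. The sets $X_1,X_2$ are affinely independent, each has at least three points, and $d=|X_1|+|X_2|-2$.
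\end{prop}

\begin{proof}
Write $f=gh$ and $f'\doteq gh^*$ as in Lemma~\ref{lem:RS}, so that $\dim g,\dim h\ge2$. By Lemma~\ref{lem:facet} and Proposition~\ref{prop:sparse}, some facet $P_u$ carries weight $t\ge2d-2$ if $d\le4$, and $t\ge3d-6$ if $d\ge5$. The remaining weight $e=k-t$ is at most $5$. Moreover $e<t$, except when $d=3$ and $t=e=4$.

Scale $u$ to be integral, and shift $f$ and $f'$ so that the minimum of $u$ on each support is $0$. The substitution $x^y\mapsto z^{u(y)}$ takes $f,f',g,h$ to $F,F',\hat g,\hat h$, with $F=\hat g\hat h$ and $F'\doteq\hat g\hat h^*$. Since $f_u$ and $f_{-u}$ have positive coefficients, the coefficient sums of $h_u$ and $h_{-u}$ are nonzero. So $\hat h$ is a unit only if $h$ is $u$-flat.

Replacing $f'$ by $f'^*$ interchanges the roles of $g$ and $h$. By Lemma~\ref{lem:levels} we may therefore assume that $F'(0)=t$. Then neither $F$ nor $F'$ has a root in the open unit disc, so all nonzero roots of $\hat h$ lie on the unit circle. The case $t=e=4$ is excluded in Appendix~\ref{app}. In all other cases $F$ has no root on the unit circle, so $h$ is $u$-flat.

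Put $r=\dim h$. We show that, after multiplying $h$ by a unit, $h$ has nonnegative coprime integer coefficients and weight $a$, with
\[
(r,a)\in\{(2,3),\ (3,4),\ (3,5),\ (4,5)\}.
\]
If $r\ge3$, then $f_{-u}$ is a multiple of $h$ with weight at most $5$. It is irreducible by Proposition~\ref{prop:sparse}(a), so we take $h=f_{-u}$. If $r=2$ and some $h$-slice has weight $3$, we take $h$ to be that slice, which is irreducible. If $r=2$ and there is no such slice, then $k\ge4(d-1)$ and $e\ge4$. This forces the excluded case $t=e=4$.

By Gauss's lemma, the weight of every $h$-slice is a multiple of $a$. Thus $k$ is a multiple of $a$, and $k\ge a(d-r+1)$. We claim that $r=a-1$ and $k=a(d-r+1)$. Otherwise $k\ge a(d-a+3)$. For $a=3$, and for $a=4$ (where $d\ge r+1=4$), this gives $k\ge3d$. For $a=5$ it gives $d=4$ and $k=10$; but then $t\ge6$, so $a\le e\le4$. This proves the claim.

So there are exactly $d-r+1$ slices, each of weight $r+1$ and dimension $r$. Each is irreducible, and is therefore a monomial times $h$. Hence $g$ is a sum of $d-r+1$ monomials. They are affinely independent because $\dim f=d$, and there are at least three because $\dim g\ge2$.
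\end{proof}

\subsection*{Polynomials with the same support}

\begin{prop}\label{prop:same}
Let $f,f'$ be homometric and inequivalent, with the same support $S$ of dimension $d$. If both have weight at most $k$, then $k\ge\max\{3d,4\}$.
\end{prop}

\begin{proof}
We begin with two observations that apply when all coefficients of $f$ and $f'$ have modulus $1$.

(i) Join $y,y'\in S$ if $y-y'$ has only one representation as a difference in $S$. Homometry shows that $f'[y]/f[y]$ is constant on the components of this graph. So the graph is not connected.

(ii) $S$ is not a translate of $\{0,\pm y_1\}$, or of $\{0,\pm y_1,\pm y_2\}$ with $y_1,y_2$ independent. Indeed, $y_i$ is joined to $-y_i$. Hence $f$ and $f'$ are both polynomials of degree one in algebraically independent elements $\xi_i=\alpha_ix^{y_i}+\bar\alpha_ix^{-y_i}$, which satisfy $\xi_i^*=\xi_i$. Unique factorization in $\C[\xi_1,\xi_2]$ then makes $f'$ equivalent to $f$.

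Suppose that $d=1$ and $k\le3$. Homometric binomials are equivalent, so $|S|=3$, and all coefficients have modulus $1$. This contradicts (i) or (ii).

Now let $d\ge2$, suppose that $k<3d$, and take $g,h$ from Lemma~\ref{lem:RS}. Since $Q+R$ is a translate of $Q-R$, the polytope $R$ is centrally symmetric. Put $r=\dim R\ge2$. Then $R$ has at least $2r$ vertices.

\textbf{Case $d=2$.} The polygon $P$ has two pairs of parallel edges. Choose coordinates in which they lie on the sides of the unit square. Each side contains two points of $S$, and $|S|\le5$, so $S$ contains at least three corners. By Lemma~\ref{lem:capelli}(c) we have $|S|=5$, so all coefficients have modulus $1$.

If $S$ contains exactly three corners, we may take $S=\{(0,0),(1,0),(0,1),(1,\beta),(\alpha,1)\}$ with $0<\alpha,\beta<1$. Then $(0,0)$ is joined to all other points, contrary to (i). If $S$ contains all four corners, then opposite corners are joined. The fifth point is not the center, by (ii), so it is joined to two adjacent corners. This again contradicts (i).

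\textbf{Case $d=3$.} This is treated in Appendix~\ref{app}.

\textbf{Case $d\ge4$.} It suffices to prove $\#f\ge4d-4$. If $r<d$, then counting vertices in the $h$-slices gives $\#f\ge2r(d-r+1)\ge4d-4$.

If $r=d$, apply Lemma~\ref{lem:facet}(a) to $Q$, $-Q$ and $d-3$ copies of $R$. For the resulting $u$, both $P_u$ and $P_{-u}$ are mixed. Let $d_1,d_2$ be their dimensions, and let $j=\dim R_u$. The linear spaces parallel to these two faces together span $\ker u$, and both contain the space parallel to $R_u$. Hence $d_1+d_2\ge d-1+j$. By central symmetry, $R$ has at least $2(d-1-j)$ vertices outside $R_u\cup R_{-u}$. They give as many vertices of $P$ outside $P_u\cup P_{-u}$. Proposition~\ref{prop:sparse}(a) now yields
\[
\#f\ge2d_1+2d_2+2(d-1-j)\ge4d-4.\qedhere
\]
\end{proof}

\subsection*{The classification}

\begin{lemma}\label{lem:roots}
Suppose that $N$ has no prime factor less than $p$. If two multisets of fewer than $p$ roots of unity of order dividing $N$ have the same sum, then they are equal. In particular, a nonempty multiset of this kind has nonzero sum.
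\end{lemma}

\begin{proof}
By Galois conjugation, the $j$th power sums agree for $1\le j<p$. Pad both multisets with zeros to size $p-1$ and apply Newton's identities.
\end{proof}

\begin{thm}\label{thm:class}
Let $p$ be a prime, and let $N$ have no prime factor less than $p$. Let $A,B\subset\Lambda\times\Z_N$ be noncongruent homometric $k$-sets of dimension $d\ge3$, and suppose that
\[
k\le3d-1\qquad\text{and}\qquad k\le2d+p-1.
\]
Then, after replacing $B$ by a congruent set, $(A,B)$ is a reflection pair or a product pair of rank $d$.
\end{thm}

\begin{proof}
For a character $\chi$ of $\Z_N$, put $A^\chi=\sum_{(y,a)\in A}\chi(a)x^y$. Then $A^\chi$ and $B^\chi$ are homometric and have weight at most $k$. Let $\psi$ be a faithful character, and let $1$ denote the trivial character.

\textbf{Step 1: Product pairs.}
Suppose that $A^1$ and $B^1$ are inequivalent, so that Proposition~\ref{prop:positive} applies. Then $A^\psi$ and $B^\psi$ have the same supports as $A^1$ and $B^1$, and these supports are noncongruent. So $A^\psi=gh$ and $B^\psi\doteq gh^*$ with $g,h$ nonunits.

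The Newton polytope of $A^\psi$ is the direct sum of the simplices $\Delta_1,\Delta_2$ spanned by $X_1,X_2$. Its summands are, up to translation, the polytopes $\alpha_1\Delta_1+\alpha_2\Delta_2$ with $0\le\alpha_i\le1$. The faces that are translates of $\Delta_i$ carry irreducible polynomials, so the summand $Q$ has $\alpha_i\in\{0,1\}$. Thus $Q$ and $R$ are translates of $\Delta_1$ and $\Delta_2$, in some order.

The $g$-slices are irreducible, so we may take $g$ to be one of them. All coefficients of $g$ and $h$ are then $N$th roots of unity. Hence $g=X^\psi$ and $h=Y^\psi$ for some sets $X,Y$. It follows that $A=X+Y$ and that $B$ is a translate of $X-Y$.

\medskip
From now on we may assume that $A^1=B^1$. Let $S$ be its support. For $y\in S$, the fibers $A_y,B_y\subseteq\Z_N$ have the same size $m_y$, which we call the weight of $y$. Call $y$ \emph{light} if $m_y<p$, and \emph{heavy} otherwise. By Lemma~\ref{lem:roots}, a light point lies in the supports of all $A^\chi$ and $B^\chi$. Since $|S|\ge d+1$, the bounds on $k$ give a light point of weight at most $2$.

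\textbf{Step 2: $A^\chi$ and $B^\chi$ are equivalent for every $\chi$.}
Suppose not, and let $d'$ be their dimension. Put $Z=S\setminus\supp A^\chi$ and $Z'=S\setminus\supp B^\chi$. By Proposition~\ref{prop:same}, these sets are not both empty; say $Z\neq\varnothing$.

Let $k'$ be the total weight of the points of $\supp A^\chi$. We have $k'\ge2d'$ by Proposition~\ref{prop:sparse}(a), and $|Z|\ge d-d'$. All points of $Z$ are heavy, so
\[
2d+p-1\ge k\ge k'+p|Z|\ge k'+2|Z|+p-2.
\]
This forces $|Z|=d-d'$ and $k'\le2d'+1$. The first equality shows that $\supp A^\chi$ is the intersection of $S$ with the affine hull of $\supp A^\chi$. It also gives $d'<d$, so $Z'\ne\varnothing$, and the same conclusion holds for $B^\chi$. The two affine hulls are parallel and share a light point, so the supports coincide. Proposition~\ref{prop:same} now gives $k'\ge\max\{3d',4\}\ge2d'+2$, a contradiction.

\textbf{Step 3: Some character gives a reflection.}
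Suppose that $B^\chi=\alpha x^vA^\chi$ with $v\ne0$. Then $y\pm v\in S$ for every light $y$. So on a line parallel to $v$ through a light point, both extreme points of $S$ are heavy, and the line has weight at least $2p+1$. At least $d$ lines parallel to $v$ meet $S$, and each has weight at least $2$. Hence $k\ge2d+2p-1$, which is false. Thus $B^\chi\doteq A^\chi$ implies $B^\chi=\alpha_\chi A^\chi$, with $|\alpha_\chi|=1$.

Suppose that this holds for every $\chi$, and take a light $y$ with $m_y\le2$. Then $A_y$ and $B_y$ are homometric, so they are translates. After translating $B$, we have $A_y=B_y$ and $\alpha_\chi=1$ for all $\chi$. Hence $A=B$, a contradiction.

So $B^\chi=\alpha x^v(A^\chi)^*$ for some $\chi$. Move the origin of $\Lambda\otimes\R$ to $v/2$. Then $-y\in S$ for every light $y$. Call the sets $S\cap\{y,-y\}$, for $0\ne y\in S$, the \emph{orbits}. There are at least $d$ orbits, and each has weight at least $2$.

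\textbf{Step 4: The shape of $S$.}
Suppose that all points are light. Then $S=-S$, and since $k<3d$, some orbit consists of two points of weight $1$. By Step~2, $B^\psi$ is a scalar multiple of $A^\psi$ or of its conjugate reflection in the origin. Looking at that orbit, we see that the scalar is an $N$th root of unity. Lemma~\ref{lem:roots}, applied to each fiber, shows that $A$ and $B$ are congruent.

So there is a heavy point. If the origin were heavy, or if there were more than $d$ orbits, we would have $k\ge2d+p$. Hence there are exactly $d$ orbits. They are represented by linearly independent points $y_1,\dots,y_d$, chosen so that $m_{y_i}\ge m_{-y_i}$. (Points outside $S$ have weight $0$.)

Weight $p$ on a heavy orbit and weight $2$ on each other orbit account for all but at most one unit of the total $k$. Therefore each pair $(m_{y_i},m_{-y_i})$ is one of
\[
(1,1),\qquad (m,0)\ \text{with }m\in\{p,p+1\},\qquad (m,1)\ \text{with }m\in\{2,p\}.
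\]
Also $m_0\le1$. If an orbit of the third kind occurs, then it is the only one, and $m_0=0$.

If $y-y'$ has a unique representation as a difference in $S$, then homometry gives
\begin{equation}\label{unique}
A_y-A_{y'}=B_y-B_{y'}\quad\text{as multisets.}
\end{equation}
By linear independence, this applies to $(y,y')=(y_i,-y_i)$ when $-y_i\in S$. It also applies to $y=y_j$ and every $y'\ne y_j$ when $y_j$ is of the second kind. When $m_y=1$, we write $A_y=\{a_y\}$ and $B_y=\{b_y\}$.

Suppose that $y_i$ is of the third kind. Translate $B$ so that $a_{-y_i}=b_{-y_i}$. By \eqref{unique}, $A$ and $B$ agree over $y_i$ and over all orbits of the second kind. For $y_l$ of the first kind, \eqref{unique} gives $b_{\pm y_l}=a_{\pm y_l}+\tau$ for some $\tau$. The vector $y_i-y_l$ has exactly one other representation, namely $(-y_l)-(-y_i)$. Summing the $m+1$ differences lying over this vector, in $A$ and in $B$, gives $(m-1)\tau=0$. Since $m-1$ is coprime to $N$, we get $\tau=0$. Thus $A=B$, a contradiction. So the third kind does not occur.

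\textbf{Step 5: Reflection pairs.}
Translate $B$ so that $a_{y_0}=b_{y_0}$ for one point $y_0$ of weight $1$. By \eqref{unique}, $A_{y_j}=B_{y_j}$ for every $y_j$ of the second kind, and there is at least one such $y_j$. Let $C$ be the common part of $A$ and $B$ over these points. Write $A=C\cup D$ and $B=C\cup D'$.

Let $H\le\Z_N$ be generated by the elements $b_y-a_y$ with $m_y=1$. It is nontrivial because $A\ne B$. By \eqref{unique} it stabilizes each of the fibers $A_{y_j}$ above, so $|H|$ divides $m_{y_j}\in\{p,p+1\}$. Since $N$ has no prime factor less than $p$, either $|H|=p$, or $p=2$ and $|H|=3$. In both cases $|H|$ is prime and each of these fibers is a coset of $H$.

Consequently $C^\psi=0$, so $D^\psi$ and $D'^\psi$ are equivalent by Step~2. If $D'^\psi\doteq D^\psi$, then $a_{y_0}=b_{y_0}$ gives $D'=D$, which is false. So $D'^\psi\doteq(D^\psi)^*$, which means that $D'=w-D$ for some $w$. We also have $D'+H=D+H$. Hence, for each $y$ of weight $1$, the points of $D$ over $y$ and $-y$ have their sum in $w+H$. These sums are not all equal, since otherwise $B$ would be a translate of $A$ by an element of $H$. Thus $(A,B)$ is a reflection pair. Its rank is the number of orbits, which is $d$.
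\end{proof}

\section{Homometry classes of binary bracelets with weight $k\ge6$}\label{sec:main}

A reflection or product pair in $\Lambda\times\Z_N$ has dimension at most its rank. Call it \emph{free} if equality holds. Free product pairs of every type exist with $N=1$. Free reflection pairs exist with $N=q$ whenever $s+\eps\ge2$. In both cases one takes the parameters to be independent.

\begin{lemma}\label{lem:free}
In a free pair $(A,B)$, the sets $A$ and $B$ are noncongruent, and no nontrivial translation or reflection preserves $A$. The set $A$ determines the type of the pair (up to interchanging $a$ and $b$). It also determines $B$ up to congruence.
\end{lemma}

\begin{proof}
For a product pair, $A$ and $B$ project bijectively onto the vertex sets of $\Delta_1+\Delta_2$ and $\Delta_1-\Delta_2$. Here $\Delta_1,\Delta_2$ are simplices of dimension at least $2$ in complementary subspaces. These polytopes are noncongruent and are not centrally symmetric. The faces of the first one determine $X$ and $Y$ up to translation and order.

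For a reflection pair, $C$ is the union of the fibers with more than one point. So $A$ determines $C$, $H$, the pairs in $D$, and $w+H$. Changing $w$ within its coset only translates $B$. A congruence from $A$ to $A$ or to $B$ must preserve the projection of $D$ and preserve $C$. It cannot be a reflection, since the projection of $C$ is not symmetric about the center of the projection of $D$. So it is a translation by an element of $H$. A nontrivial one moves $D$. None takes $D$ to $w-D$, because the sums in Definition~\ref{def:pairs} are not all equal.
\end{proof}

\begin{thm}\label{thm:growth}
Let $k\ge6$, let $p$ be the least prime factor of $n$, and let $\delta=\delta(k,p)$. Then $h_k(n)=\Theta(n^\delta)$ as $n\to\infty$.
\end{thm}

\begin{proof}
Put $\rho=\lfloor(k-p)/2\rfloor+1$. The condition $k\le2d+p-1$ is equivalent to $d\ge\rho$. So Theorem~\ref{thm:class} applies to the generic pair of every proper family whose order divides $n$ and whose dimension $d$ satisfies $d\ge\rho$ and $d>k/3$.

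A reflection pair of rank $d$ with $q\ge p$ has $k=2d+(q-2)c+\eps\ge2d+p-2$, so $d\le\rho$. For a product pair, $a+b-2>ab/3$ is equivalent to $(a-3)(b-3)<3$. This means that $3\in\{a,b\}$, or that $\{a,b\}$ is $\{4\}$ or $\{4,5\}$. These are exactly the cases in which $\lambda(k)>k/3$, and the rank is then $\lambda(k)$. Thus no proper family of order dividing $n$ has dimension greater than $\delta$. The upper bound follows from Lemma~\ref{lem:families}(a).

For the lower bound we apply Lemma~\ref{lem:families}(b). If $\rho\ge3$, there is a free reflection pair of type $(p,1,\rho-1,\eps)$ and weight $k$. If $\lambda(k)>k/3$, there is a free product pair of rank $\lambda(k)$. It remains to construct, in a lattice, a pair of dimension $m=\lfloor k/3\rfloor$. We take $gh$ and $g^*h$, where $g^*\not\doteq g$ and $h^*\not\doteq h$. These are homometric and inequivalent, so we need only make their coefficients $0$ or $1$.

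For $k\ge7$, write $k=r_1+\dots+r_m$ with all $r_i\ge3$, and put
\[
g=1-x^2+x^3,\qquad h=\sum_{i=1}^m z_i\,\sigma_{r_i},\qquad \sigma_r=1+x+\dots+x^{r-1},
\]
with independent variables $x,z_1,\dots,z_m$. For $r\ge3$, the polynomial $g\sigma_r=\sigma_r-x^2+x^{r+2}$ is a sum of $r$ distinct monomials. So is $g^*\sigma_r\doteq(g\sigma_r)^*$. We have $h^*\not\doteq h$, because either $m\ge3$ or $r_1\ne r_2$.

For $k=6$, put $g=x+y+z$ and $h=x/y+y/z+z/x-1$. Then
\[
gh=\frac{x^2}y+\frac{y^2}z+\frac{z^2}x+\frac{xz}y+\frac{xy}z+\frac{yz}x,\qquad
g^*h=\frac x{y^2}+\frac y{z^2}+\frac z{x^2}+\frac x{yz}+\frac y{xz}+\frac z{xy},
\]
and these have dimension $2$. This is a form of Bloom's six-point family \cite{Bl}.
\end{proof}

\begin{thm}\label{thm:count}
In Theorem~\ref{thm:growth}, suppose that $\delta>k/3$. Then all but $O(n^{\delta-1})$ of the nontrivial homometry classes consist of exactly two bracelets, which form a reflection pair or a product pair of rank $\delta$. Moreover $h_k(n)=\gamma n^\delta+O(n^{\delta-1})$, with $\gamma$ as in \eqref{gamma}.
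\end{thm}

\begin{proof}
Discard the $O(n^{\delta-1})$ classes that meet a proper family of dimension less than $\delta$. By Theorem~\ref{thm:class}, any two bracelets in a remaining class form a reflection or product pair of rank $\delta$.

Conversely, fix a type of weight $k$ and rank $\delta$, with $q\mid n$, and choose its parameters in $\Z_n$. A failure of a conclusion of Lemma~\ref{lem:free} is expressed by linear relations from a fixed finite list. This includes a second decomposition of $A$ with rank $\delta$. By the specialization principle, the conclusions therefore hold for all but a proportion $O(1/n)$ of the choices. Hence all but $O(n^{\delta-1})$ classes consist of exactly two bracelets of the same type, each containing $2n$ sets. It remains to count the sets $A$ of each type and divide by $4n$. The counts below have relative error $O(1/n)$.

For type $(q,c,s,\eps)$, there are $(n/q)^c/c!$ choices for $C$, and there are $n/2$ pairs with any given sum. If $\eps=0$, there are $n/q$ choices for $w+H$, and $q^s-q$ sequences of $s$ sums that are not all equal. If $\eps=1$, there are $n$ choices for the further point, which determines $w+H$, and then $q^s-1$ admissible sequences of sums. In both cases the number of sets is
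\[
\frac{(n/q)^c}{c!}\cdot\frac nq\,(q^{s+\eps}-q)\cdot\frac{(n/2)^s}{s!}.
\]

For type $(a,b)$, there are $n^{a-1}/a!$ choices for $X$ up to translation, $n^{b-1}/b!$ choices for $Y$ up to translation, and $n$ translates of $X+Y$. As $(a,b)$ runs over ordered pairs, each set is counted twice. Dividing by $4n$ gives \eqref{gamma}.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{prob}
Find the leading coefficient of $h_k(n)$ when $\delta(k,p)\le k/3$.
\end{prob}

This requires classifying the families of dimension $\lfloor k/3\rfloor$. The construction in the proof of Theorem~\ref{thm:growth} shows that factors with negative coefficients occur there.

\begin{prob}
List the proper families of dimension at most $2$ for $k=6$.
\end{prob}

Together with Theorem~\ref{thm:class}, such a list would describe all homometric pairs of weight $6$. It would also determine the quasi-polynomial $h_6(n)$.

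\appendix

\section{Weight eight in dimension three}\label{app}

\subsection*{The case $t=e=4$ of Proposition~\ref{prop:positive}}

Here $d=3$, $k=8$ and $F(0)=F'(0)=4$, and the nonzero roots of $\hat h$ lie on the unit circle. If $h$ is $u$-flat, then each $h$-slice has weight at least $3$, so $F=4+4z^L$. Thus, whether or not $h$ is $u$-flat, $F$ has a root $\zeta$ with $|\zeta|=1$. It is also a root of $F'$. Since both polynomials have weight $8$, we have $\zeta^j=-1$ for every positive exponent $j$ occurring in either one.

Write $f=T+Y$ and $f'=T'+Y'$, where $T=f_u$ and $T'=f'_u$. All four parts have weight $4$. The automorphism $x^y\mapsto\zeta^{u(y)}x^y$ commutes with $*$, so $T-Y$ and $T'-Y'$ are also homometric. Adding and subtracting the two identities, and separating terms by the sign of $u$, we get
\[
TT^*+YY^*=T'T'^*+Y'Y'^*,\qquad YT^*=Y'T'^*.
\]
So the pairs $\{TT^*,YY^*\}$ and $\{T'T'^*,Y'Y'^*\}$ have the same sum and product, and they coincide. If $TT^*=Y'Y'^*$, then $Y'$ is $u$-flat, and replacing $f'$ by a shift of $f'^*$ interchanges $T'T'^*$ and $Y'Y'^*$. We may therefore assume that $TT^*=T'T'^*$ and $YY^*=Y'Y'^*$. It follows that
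\[
T'/T=Y'/Y=f'/f,
\]
and this ratio is not a unit.

Embed $\Lambda$ additively in $\R$. A four-point multiset with consecutive gaps $g_1,g_2,g_3$, where $g_1\le g_3$, is determined by its differences. Indeed, the largest is $g_1+g_2+g_3$, the next is $g_2+g_3$, and the sum of all six is $3g_1+4g_2+3g_3$. Hence $T'\doteq T^*$ and $Y'\doteq Y^*$. Thus $T^*/T\doteq Y^*/Y$, and $T$ is not symmetric.

A four-point multiset with mean zero has the form $\{\pm\alpha_1\pm\alpha_2\pm\alpha_3\}$, with an even number of minus signs. The sum of $\exp(\tau y)$ over its points $y$ is
\[
4\,\big(1+\theta(\tau)\big)\prod_i\cosh(\alpha_i\tau),\qquad\text{where }\theta(\tau)=\prod_i\tanh(\alpha_i\tau).
\]
After centering $T$ and $Y$, the relation $T^*/T\doteq Y^*/Y$ says that they have the same function $\theta$. This function is nonzero because $T$ is not symmetric. For $\tau>0$ we have
\[
\log|\theta(\tau)|=-2\sum_i\sum_{j\text{ odd}}j^{-1}\exp(-2j|\alpha_i|\tau).
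\]
So $\theta$ determines the $|\alpha_i|$, successively from the smallest, and it determines the sign of $\alpha_1\alpha_2\alpha_3$. Hence $Y=x^vT$ for some $v$. Then $f=T(1+x^v)$ and $f'\doteq T^*(1+x^v)\doteq f^*$, a contradiction. \qed

\subsection*{The case $d=3$ of Proposition~\ref{prop:same}}

Here $\#f\le8$, the polytope $R$ is centrally symmetric, and $g,h$ are as in Lemma~\ref{lem:RS}. By Proposition~\ref{prop:sparse}(a), every mixed facet of $P$ carries at least four terms. There are three possibilities for $R$.

\textbf{Case 1: $R$ is a polygon.}
There are exactly two $h$-slices, each supported on the vertices of a parallelogram. By Lemma~\ref{lem:capelli}(c), both equal $h$ up to a unit. So $g$ is a binomial, a contradiction.

\textbf{Case 2: $R$ has dimension $3$ and eight vertices.}
Then $P$ and $R$ have the same normal fan, and every term of $f$ is at a vertex. Choose $u$ with $\dim Q_u=2$. The facet $P_u$ is mixed, so $P_u$ and $P_{-u}$ have four vertices each. Thus $f=T+z^LY$ with $T=f_u$.

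At least three edges of $P_u$ have an edge of $Q_u$ as a summand. The other facet through such an edge is mixed, so it contains a parallel edge of $P_{-u}$. Since $R_{-u}$ is a translate of $-R_u$, at least three edges of the quadrilateral $R_u$ are parallel to their opposite edges. So $P_u$ and $P_{-u}$ are parallelograms.

By Lemma~\ref{lem:capelli}(c), $T$ and $Y$ are squarefree, and $T=g_uh_u$ is a product of two binomials. By Lemma~\ref{lem:capelli}(a), $f/\gcd(T,Y)$ is irreducible or a binomial. So $f$ has at most one irreducible factor of dimension at least $2$, counted with multiplicity. This is a contradiction.

\textbf{Case 3: $R$ is an octahedron, with vertices $\pm e_1,\pm e_2,\pm e_3$.}
Each vertex of $P$ is uniquely a vertex of $Q$ plus a vertex of $R$. Call a vertex of $R$ \emph{split} if it occurs in more than one vertex of $P$. Since $\#f\le8$, the number of split vertices plus the number of nonvertex terms of $f$ is at most $2$.

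A facet of $R$ with no split vertex corresponds to a triangular facet of $P$. The corresponding face of $Q$ is a translate of $\mu$ times that facet of $R$, for some $\mu\ge0$. Two such facets with a common edge have the same $\mu$.

Suppose first that no two opposite vertices are split. We may assume that the split vertices lie in $\{e_1,e_2\}$. Then all facets with no split vertex have the same $\mu$. If $\mu=0$, the outer normal cone of one vertex of $Q$ contains those of $-e_1,-e_2,\pm e_3$ in $R$. These cover the half-space $u(e_1+e_2)<0$, so $\dim Q\le1$, a contradiction.

So $\mu>0$, and each of these triangular facets is mixed and carries a nonvertex term. With $0$, $1$ or $2$ split vertices there are $8$, $4$ or $2$ such facets. A nonvertex term lies on at most two facets, so we need $4$, $2$ or $1$ such terms. Each case exceeds the bound above.

Finally suppose that $e_1$ and $-e_1$ are split. Then each occurs in exactly two vertices of $P$, and every term of $f$ is at a vertex. In the normal fan of $P$, the four-sided normal cone of $e_1$ is cut in two by a plane. The four neighboring cones are not cut, so this plane passes through two opposite rays of the cone. The other two rays correspond to triangular facets of $P$, which cannot be mixed. So each of these two facets involves a single vertex of $Q$.

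Together these two facets contain all six vertices of $P$ that involve $e_1,\pm e_2,\pm e_3$. By the same argument at $-e_1$, the remaining two vertices of $P$ involve only vertices of $Q$ that already occur with $\pm e_2,\pm e_3$. Hence $Q$ has at most two vertices, contradicting $\dim Q\ge2$. \qed

\end{document}
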